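\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\lev}{lev}
\newcommand{\problem}[4]{\begin{center}\fbox{\parbox{0.95\textwidth}{%
\textsc{#1}\hfill\emph{Parameter:} #2\\[.5ex]
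\emph{Input:} #3\\[.5ex]\emph{Task:} #4}}\end{center}}

\title{Solving Knapsack Problems with Few Small Items\\ and Arbitrary Profits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Vector Multiple Knapsack} is a weighted matching problem as long as no three vectors fit into one container. If $k$ ``small'' vectors are exempt from this condition, it can be solved in time $4^k\cdot k!\cdot n^{O(1)}\cdot p_{\max}^{O(1)}$ (Bannach et al.), and in time $2^k\cdot n^{O(1)}$ when the largest profit $p_{\max}$ is polynomial in $n$ (Lassota, {\L}ukasiewicz and Polak). Both methods are pseudo-polynomial in the profits.

We remove this dependence. For profits given in binary, we solve \textsc{Vector Multiple Knapsack} in time $2^{O(k\log k)}$ times a polynomial in the input length. For the classical \textsc{Multiple Knapsack} problem we obtain a single-exponential run time, $2^{O(k)}$ times a polynomial. The same bound holds in every dimension when the pairs of large vectors that fit together form a bipartite graph. The algorithms are randomized with one-sided error. They solve a more general matching problem with colored edges and profits on the nodes.
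\end{abstract}

\section{Introduction}

\textsc{Multiple Knapsack} asks for a most profitable selection of items that can be distributed over $C$ bins of equal capacity. In \textsc{Vector Multiple Knapsack}, sizes and capacities have $d$ components, and each container must respect its capacity in all of them. Both problems are $\mathsf{NP}$-hard. If no three items fit together, however, a packing is a matching. An optimal one can then be found in polynomial time, no matter how large the profits are.

Bannach et al.~\cite{Bannach} measured the distance from this easy case by the number $k$ of small vectors. Their main theorem gives randomized algorithms with run time $4^k\cdot k!\cdot n^{O(1)}$ for \textsc{Vector Packing} and \textsc{Vector Covering}. For \textsc{Vector Multiple Knapsack} it gives the run time
\[
4^k\cdot k!\cdot n^{O(1)}\cdot p_{\max}^{O(1)},
\]
where $n$ is the number of vectors and $p_{\max}$ is the largest profit. Lassota, {\L}ukasiewicz and Polak~\cite{LLP} improved all three bounds to $2^k\cdot n^{O(1)}$, in the knapsack case for profits bounded by a polynomial in $n$.

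The restriction on the profits comes from the method, which computes with polynomials whose exponents record the total profit. For profits in binary, neither result is a fixed-parameter algorithm. In this paper we show how to handle such profits exactly.

\paragraph*{What it means to be small.}
We use the definition from~\cite{Bannach}. A set of vectors is \emph{3-incompatible} if no three of its members fit into one container. The input $\cV$ is split into a 3-incompatible set $\cV_L$ of \emph{large} vectors and a set $\cV_S$ of $k$ \emph{small} ones. As in~\cite{LLP}, we take the split as given. A split with minimum $k$ can be found with $O(3^k)$ polynomial-time steps by branching on triples that fit. For $d=1$, one may declare small the items of size at most a third of the capacity. The \emph{compatibility graph} has node set $\cV_L$ and joins two vectors if they fit together.

\paragraph*{Our results.}
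Let $|I|$ be the length of the input, with all numbers in binary. Our first result removes the factor $p_{\max}^{O(1)}$ from the theorem of Bannach et al.\ and keeps the order of the exponent.

\begin{theorem}\label{thm:vector}
\textsc{Vector Multiple Knapsack} can be solved by a randomized algorithm with one-sided error in time $2^{O(k\log k)}\cdot|I|^{O(1)}$.
\end{theorem}

For the classical problem we remove the factorial as well.

\begin{theorem}\label{thm:single}
\textsc{Multiple Knapsack} can be solved by a randomized algorithm with one-sided error in time $2^{O(k)}\cdot|I|^{O(1)}$. The same holds for \textsc{Vector Multiple Knapsack} in any dimension if the compatibility graph is bipartite.
\end{theorem}

Both theorems follow from a result on \textsc{Labeled Matching}. In this problem each edge of a matching takes one of its permitted sets of colors. These sets must partition the $k$ colors, and the profit of the matched nodes is to be maximized. We call an instance \emph{one-sided} if its graph is bipartite apart from edges inside one side, and each of those edges must take at least one color.

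\begin{theorem}\label{thm:matching}
\textsc{Labeled Matching} can be solved by a randomized algorithm with one-sided error in time $2^{O(k\log k)}\cdot|I|^{O(1)}$, and in time $2^{O(k)}\cdot|I|^{O(1)}$ on one-sided instances.
\end{theorem}

Some optimal solution differs from an ordinary weighted matching in only $O(k)$ covered nodes, and the task is to find these nodes. For general graphs we sort all nodes into levels, where level $j$ has $k^{O(2^j)}$ nodes. We then show that the levels of the nodes we seek satisfy $\sum 2^j=O(k)$. For one-sided instances we arrange the solutions in an array of rank $2^{O(k)}$ and read the profits one bit at a time.

We do not reach the run time $2^{O(k)}\cdot|I|^{O(1)}$ for all vector instances. The constants in our exponents are large, so the algorithm of~\cite{LLP} remains faster for polynomially bounded profits.

\paragraph*{Related Work.}
Bannach et al.\ reduce their problems to conjoining matchings, which Gutin, Wahlstr\"om and Yeo~\cite{GWY} and Marx and Pilipczuk~\cite{MP} find by algebraic methods in pseudo-polynomial time. Lassota et al.~\cite{LLP} pad the containers with dummy items and label edges by sets of small items. We use their encoding. They also reduce CNF satisfiability on $k$ variables to \textsc{Vector Packing} with $k+2$ vectors, so a base below $2$ would speed up satisfiability. Eiben, Koana and Wahlstr\"om~\cite{EKW} extend the algebraic approach to colorful matchings in linear delta-matroids. Representative families~\cite{FLPS} allow binary weights, but they require a matroid of small rank. Our solutions involve long alternating paths, which provide no such matroid.

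Several of our tools adapt ideas from other areas. Separating quadratic forms of low and high rank is a method of Ananyan and Hochster~\cite{AH}. Cost scaling for valuations of determinants appears in work of Hirai and Ikeda~\cite{HI}. Our sweeps over the array follow the cross approximation of Oseledets and Tyrtyshnikov~\cite{OT}. Lemma~\ref{lem:entry} uses minimum-weight bases of coefficients, as in Agrawal et al.~\cite{AGKS}.

\paragraph*{Structure of the document.}
Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:reduction} reduces the knapsack problems to \textsc{Labeled Matching}, and that problem to the choice of $O(k)$ nodes. Section~\ref{sec:general} makes this choice in general graphs, and Section~\ref{sec:onesided} makes it in one-sided instances. We close with open questions.

\section{Preliminaries: Randomized Algorithms and Labeled Matchings}\label{sec:prelim}

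\paragraph*{Randomized Algorithms.}
An algorithm solves an optimization problem \emph{with one-sided error} if it never returns an infeasible solution and returns an optimal one, when one exists, with probability at least $1/2$. Keeping the best of $b$ runs lowers the error probability to $2^{-b}$. To \emph{guess} a value means to try all values and keep the best solution. Only the run with the correct guess has to succeed. We use three standard results.

\begin{fact}[\cite{Edmonds}]\label{fact:edmonds}
A maximum-weight matching with a prescribed number of edges can be found in polynomial time for integer weights given in binary.
\end{fact}

\begin{fact}[\cite{MSV}]\label{fact:pf}
The Pfaffian of a skew-symmetric $N\times N$ matrix with zero diagonal over a commutative ring can be computed with $N^{O(1)}$ ring operations and no divisions.
\end{fact}

\begin{fact}[\cite{Schwartz}]\label{fact:sz}
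A nonzero polynomial of degree at most $N$ over a finite field $\FF$ vanishes at a uniformly random point with probability at most $N/|\FF|$.
\end{fact}

\paragraph*{Knapsack Problems.}
A set of vectors \emph{fits} if its sum is at most the capacity in every component. \textsc{Multiple Knapsack} is the case $d=1$ of the following problem. We may assume $C\le n$.

\problem{Vector Multiple Knapsack}{$k=|\cV_S|$}
{A collection $\cV=\cV_L\uplus\cV_S$ of $n$ vectors in $\mathbb{Q}_{\ge0}^d$, a capacity $T\in\mathbb{Q}^d_{\ge0}$ for which $\cV_L$ is 3-incompatible, profits $p\colon\cV\to\mathbb{N}$, and a number $C$.}
{Find $C$ disjoint subsets of $\cV$ that each fit and have maximum total profit.}

\paragraph*{Labeled Matchings and Completions.}
A \emph{labeled graph} is a graph $G$ with a set $K$ of colors and an explicitly listed family $\cF_e\subseteq 2^K$ for every edge $e$. An edge is \emph{plain} if $\emptyset\in\cF_e$. A \emph{labeling} of a matching $M$ selects pairwise disjoint \emph{labels} $S_e\in\cF_e$ for $e\in M$. It \emph{uses} the set $\bigcup_{e\in M}S_e$. We write $V(M)$ for the set of matched nodes.

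\problem{Labeled Matching}{$k=|K|$}
{A labeled graph $G$, profits $p\colon V(G)\to\mathbb{Z}$, and a number $C$.}
{Find a matching $M$ with exactly $C$ edges and a labeling that uses $K$, such that $p(V(M))$ is maximum.}

A labeled graph is \emph{one-sided} if it comes with a partition $V(G)=V_1\uplus V_2$ such that $V_2$ is independent and no edge inside $V_1$ is plain. We solve \textsc{Labeled Matching} through the following problem.

\problem{Labeled Completion}{$\kappa+q$, where $\kappa=|K|$}
{A labeled graph $G$ with $V(G)=H\uplus L$, weights $w\colon L\to\mathbb{Z}$, and a number $q$. The graph $G[H]$ has a perfect matching of plain edges, and $\cF_e=\{\emptyset\}$ for every edge $e$ that meets $L$.}
{Find a set $Y\subseteq L$ of size $q$ and minimum weight, together with a perfect matching of $G[H\cup Y]$ and a labeling that uses $K$.}

\section{Reducing Knapsack Problems to Finding Labeled Completions}\label{sec:reduction}

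\paragraph*{The Case of Vectors.}
Guess the set $K\subseteq\cV_S$ of packed small vectors, and use its members as colors. Add $2C$ \emph{dummies} of size and profit zero. Let $G$ be the complete graph on the large vectors and the dummies, with
\[
\cF_{uv}=\{S\subseteq K : \{u,v\}\cup S\text{ fits}\}.
\]
Delete the edges whose family is empty. A container holds at most two large vectors, so we can pad it with dummies until it holds exactly two nodes. Thus the packings whose small vectors are $K$ correspond to the matchings with $C$ edges and a labeling that uses $K$. The profit of such a packing is $p(V(M))+p(K)$.

If the compatibility graph is bipartite, put $C$ dummies on each side and keep only the edges between the sides. Every container can be padded to one node from each side, so the correspondence remains valid. The instance is now one-sided.

\paragraph*{The Case of One Dimension.}
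Let $V_2$ consist of the large items of size greater than $T/2$, and let $V_1$ consist of the other large items and the dummies. Then $V_2$ is independent, and any two members of $V_1$ fit together. Guess the number $c$ of padded containers that hold two members of $V_1$ and no small item.

Remove the label $\emptyset$ from all edges inside $V_1$. Add $2c$ new \emph{slots} to $V_2$, each of profit $1+p(\cV)$, and join them to all of $V_1$ by edges with family $\{\emptyset\}$. Ask for a matching with $C+c$ edges. This instance is one-sided.

A packing consistent with the guesses gives a solution that covers all slots. In that case every optimal solution covers all slots. Conversely, take a solution that covers all slots and pair up their $2c$ partners arbitrarily. Together with the other $C-c$ edges, these pairs give a packing into $C$ containers. In both directions the profits differ by the same constant.

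In all cases we have built $2^k\cdot n^{O(1)}$ instances, each with at most $k$ colors and length $2^k\cdot|I|^{O(1)}$. Hence Theorem~\ref{thm:matching} implies Theorems~\ref{thm:vector} and~\ref{thm:single}.

\paragraph*{From Matchings to Completions.}
Consider an instance of \textsc{Labeled Matching}, and let $C_0=\max\{C-k,0\}$. Every solution contains at least $C_0$ plain edges. By Fact~\ref{fact:edmonds}, we can compute a most profitable matching $M_0$ of exactly $C_0$ plain edges, or conclude that there is no solution.

\begin{lemma}\label{lem:near}
If a solution exists, then some optimal solution $M$ has $|V(M)\sd V(M_0)|\le 6k$.
\end{lemma}
\begin{proof}
Choose an optimal $M$ with $|M\sd M_0|$ minimum. Give each component $Q$ of $M\sd M_0$ the charge $|Q\cap M|-|Q\cap M_0|\in\{-1,0,1\}$. The charges sum to $C-C_0\in[0,k]$. At most $k$ components contain an edge of $M$ with a nonempty label. Call the other components \emph{free}.

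Suppose that a nonempty union $Q$ of free components has charge zero. Then $M_0\sd Q$ consists of $C_0$ plain edges, so it is no more profitable than $M_0$. Also $M\sd Q$ is a solution. The exchange preserves the sum of the two profits, so $M\sd Q$ is optimal. It is closer to $M_0$, a contradiction.

Thus all free components have the same nonzero charge, and there are at most $2k$ of them. Each of the at most $3k$ components contributes at most two nodes to $V(M)\sd V(M_0)$.
\end{proof}

Guess $h=|V(M_0)\setminus V(M)|$, and put $q=2h+2(C-C_0)$. By Lemma~\ref{lem:near}, we only need guesses with $q\le6k$. Add $h$ new \emph{counting colors}, and attach a path of new nodes to each node $v$ as follows.
\begin{itemize}
\item If $v\in V(M_0)$, attach the path $v,v',v'',y_v$ and set $w(y_v)=p(v)$. The labels permitted on $vv'$ are the singletons of counting colors.
\item If $v\notin V(M_0)$, attach the path $v,v',y_v$ and set $w(y_v)=-p(v)$.
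\end{itemize}
All other new edges have family $\{\emptyset\}$. Let $L$ consist of the nodes $y_v$, and let $H$ consist of all other nodes. The matching $M_0$, the edges $v'v''$ of the first kind of path, and the edges $vv'$ of the second kind form a plain perfect matching on $H$.

A perfect matching on $H\cup Y$ is forced along the new paths. It restricts to a matching of the original graph that covers exactly $V(M_0)\sd\{v:y_v\in Y\}$, and every such matching extends. Each node removed from $V(M_0)$ takes one counting color. If all colors are used and $|Y|=q$, then $h$ nodes are removed and $q-h$ are added. The restricted matching therefore has $C$ edges and profit $p(V(M_0))-w(Y)$.

We obtain $O(k+1)$ instances of \textsc{Labeled Completion} with $\kappa\le4k$ and $q\le6k$. Attaching paths preserves one-sidedness, since their nodes can be put on alternating sides. To prove Theorem~\ref{thm:matching}, it remains to solve \textsc{Labeled Completion} in time $2^{O((\kappa+q)\log(\kappa+q))}\cdot|I|^{O(1)}$, and in time $2^{O(\kappa+q)}\cdot|I|^{O(1)}$ on one-sided instances.

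\section{Finding Labeled Completions with Pfaffians}\label{sec:general}

Since $|Y|=q$ is fixed, we may shift the weights to make them nonnegative. Number the nodes of $L$ as $y_1,y_2,\dots$ and replace $w(y_i)$ by $2^{|L|}w(y_i)+2^{i-1}$. This only breaks ties, and now distinct subsets of $L$ have distinct weights.

For $U\subseteq V(G)$ and $D\subseteq K$, call $(U,D)$ \emph{realizable} if $G[U]$ has a perfect matching with a labeling that uses $D$. For $Y\subseteq L$, call $(Y,D)$ \emph{feasible} if $(H\cup Y,D)$ is realizable.

\paragraph*{The Algebraic Encoding.}
Let $\FF$ be a field with $2^\beta$ elements, where $\beta=2^{O(\kappa+q)}\cdot|I|^{O(1)}$ is large enough for the union bounds below. For $\beta=2\cdot3^i$, such a field is given by the irreducible polynomial $X^\beta+X^{\beta/2}+1$. Put
\[
\cA=\FF[t_c:c\in K]/(t_c^2:c\in K),\qquad t^S=\prod_{c\in S}t_c .
\]
For $a\in\cA$, let $a_S$ be the coefficient of $t^S$. The element $a$ is invertible if $a_\emptyset\ne0$. An operation in $\cA$ costs $2^{O(\kappa)}$ field operations.

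Choose independent uniform values $x_{e,S}\in\FF$, and define
\[
\Pf(U)=\sum_{M}\ \prod_{e\in M}\ \sum_{S\in\cF_e}x_{e,S}\,t^S ,
\]
where $M$ ranges over the perfect matchings of $G[U]$. In characteristic two this is a Pfaffian, so Fact~\ref{fact:pf} computes it.

As a polynomial in the $x_{e,S}$, the coefficient $\Pf(U)_D$ has one monomial for each labeled perfect matching that uses $D$. There are $2^{|V(G)|+\kappa}$ pairs $(U,D)$. By Fact~\ref{fact:sz}, with probability at least $9/10$ we have
\begin{equation}\label{eq:good}
\Pf(U)_D\ne0\iff (U,D)\text{ is realizable}\qquad\text{for all $U$ and $D$}.
\end{equation}
We assume~\eqref{eq:good} in the analysis.

Whenever $\Pf(U)_D\ne0$, we can construct a labeled matching. Fix $u\in U$ and find a neighbor $v\in U$ and a label $S\in\cF_{uv}$ with $S\subseteq D$ and $\Pf(U\setminus\{u,v\})_{D\setminus S}\ne0$. These exist by expansion along $u$, and we recurse. This step does not need~\eqref{eq:good}, so our errors are one-sided. It also settles the case $q=0$, and from now on $q>0$.

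The element $\pi=\Pf(H)$ is invertible by~\eqref{eq:good}. For distinct nodes $u,v$ put $B_{uv}=\pi^{-1}\Pf(H\sd\{u,v\})$, and put $B_{uu}=0$. For a symmetric matrix $\Omega$ with zero diagonal, let $\pf\Omega$ be the sum, over all partitions of its index set into pairs, of the product of the corresponding entries. The next identity is classical; see~\cite{DW}.

\begin{lemma}\label{lem:pivot}
For every $Z\subseteq V(G)$ we have $\Pf(H\sd Z)=\pi\cdot\pf B[Z]$.
\end{lemma}
\begin{proof}
For any node sets $U$ and $U'$,
\[
\sum_{v\in U\sd U'}\Pf(U\sd\{v\})\,\Pf(U'\sd\{v\})=0 .
\]
Indeed, a term is given by $v$ and two matchings $M,M'$. The node $v$ is an end of a path of $M\sd M'$. Exchanging the matchings along this path gives an equal term that belongs to the other end, so the terms cancel in pairs.

Fix $u\in Z$, and take $U=H\sd\{u\}$ and $U'=H\sd Z\sd\{u\}$. After division by $\pi$, we obtain
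\[
\Pf(H\sd Z)=\sum_{v\in Z\setminus\{u\}}B_{uv}\Pf\bigl(H\sd(Z\setminus\{u,v\})\bigr).
\]
The expansion of $\pf B[Z]$ along $u$ is the same recurrence, so induction on $|Z|$ finishes the proof.
\end{proof}

Identify nodes with unit vectors of $\FF^{V(G)}$, and define
\[
\omega(\xi,\eta)=\sum_{u,v}\xi_u\eta_vB_{uv},\qquad
P(\xi_1,\dots,\xi_r)=\pi\cdot\pf\bigl(\omega(\xi_i,\xi_j)\bigr)_{i,j}.
\]
The map $P$ is symmetric and multilinear. It vanishes when two arguments coincide, because $\omega(\xi,\xi)=0$ and the remaining terms cancel in pairs. For a set $Z$ of nodes, Lemma~\ref{lem:pivot} gives $P(Z)=\Pf(H\sd Z)$.

For $0\ne\xi\in\FF^L$, let $\tp(\xi)$ be the heaviest node in its support, and put $w(\xi)=w(\tp(\xi))$. Multilinearity gives the following implication for $\xi_1,\dots,\xi_r\in\FF^L$:
\begin{equation}\label{eq:round}
P(\xi_1,\dots,\xi_r)_D\ne0\ \Longrightarrow\ \text{some feasible $(Y,D)$ has $|Y|=r$ and }w(Y)\le\sum_i w(\xi_i).
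\end{equation}
Every subspace $W\subseteq\FF^L$ has a \emph{triangular} basis, meaning one with distinct tops. Each $\xi\in W$ is a combination of basis vectors of weight at most $w(\xi)$. Hence the set $\tp(W)$ of all tops of nonzero vectors in $W$ has size $\dim W$.

\paragraph*{Thinning a Subspace.}
Let $b\ge1$, and let $\omega_b$ be obtained from $\omega$ by discarding all terms $t^S$ with $|S|>b$. Put $\rho=(q+2\kappa)2^b$. To \emph{thin} a subspace $W\subseteq\FF^L$ in degree $b$, perform $\rho+1$ rounds. Each round starts with an empty list of values and repeats the following two steps as long as possible.
\begin{enumerate}
\item Compute a triangular basis of $W$. Consider the pairs $(e,e')$ of basis vectors for which $\omega_b(e,e')$ lies outside the $\FF$-span of the list. Select one with minimum $w(e)+w(e')$, and append its value to the list.
\item Replace $W$ by the subspace of those $\xi$ that satisfy $\omega_b(\xi,e)=\omega_b(\xi,e')=0$ and have zero coordinates at $\tp(e)$ and $\tp(e')$.
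\end{enumerate}
Vectors from different selected pairs are orthogonal with respect to $\omega_b$.

Put $m=\kappa+q+2$. The values of $\omega_b$ lie in a space of dimension at most $m^b$. A round thus selects at most $m^b$ pairs, and each pair imposes at most $4m^b$ linear equations. Thinning therefore lowers the dimension by at most
\begin{equation}\label{eq:loss}
(\rho+1)\cdot4m^{2b}\le 8m\cdot2^b\cdot m^{2b}\le m^{7b}.
\end{equation}

The next lemma is the key step. Suppose two surviving vectors can carry a small set of colors. Then two lighter nodes can carry it too, whatever the rest of the solution is.

\begin{lemma}\label{lem:extend}
Let $W$ be the result of thinning in degree $b$, and let $\xi,\eta\in W$ have distinct tops. Suppose that $\omega_b(\xi,\eta)_S\ne0$. If $(Y,D)$ is feasible, $|Y|\le q-2$ and $D\cap S=\emptyset$, then there is a feasible pair $(Y',D\cup S)$ with
\[
|Y'|=|Y|+2\qquad\text{and}\qquad w(Y')<w(Y)+w(\xi)+w(\eta).
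\]
\end{lemma}
\begin{proof}
Put $z=\omega_b(\xi,\eta)$ and $\theta=w(\xi)+w(\eta)$. We first observe that, in every round, $z$ lies in the span of the values of the selected pairs of weight less than $\theta$. As long as $z$ is outside the span of the list, expanding $\xi$ and $\eta$ in the current basis yields an eligible pair of weight at most $\theta$. So the round continues and selects a pair of weight at most $\theta$. Its weight is not equal to $\theta$, because step~2 makes its tops different from those of $\xi$ and $\eta$.

We use induction on $|S|$. Suppose that some $S'\subsetneq S$ has $z_{S'}\ne0$ and that $(Y,D\cup(S\setminus S'))$ is feasible. Then the induction hypothesis for $S'$ gives the claim. Assume from now on that there is no such $S'$.

Fix a labeled perfect matching on $H\cup Y$ that uses $D$. Let $X$ be the set of ends of its edges with nonempty labels. Then $X\subseteq H$ and $|X|\le2\kappa$. Put $Z=X\cup Y$ and $U=H\sd Z=(H\setminus X)\cup Y$. We will use the following fact twice: adding the fixed edges back turns a realizable pair $(U\cup Y_0,S_0)$, with $Y_0\subseteq L\setminus Y$ and $S_0\subseteq S$, into a feasible pair $(Y\cup Y_0,D\cup S_0)$.

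Let $\sigma=P(Z)=\Pf(U)$. By~\eqref{eq:good}, $\sigma_\emptyset\ne0$. Our assumption and the fact above give $\sigma_{S\setminus S'}=0$ whenever $S'\subsetneq S$ and $z_{S'}\ne0$. Hence the linear functional $\alpha(a)=(\sigma a)_S$ satisfies
\[
\alpha(z)=\sigma_\emptyset z_S\ne0 .
\]
Since $|S|\le b$, this functional takes the same values on $\omega$ and $\omega_b$. By the first observation, each round $i$ contains a selected pair $(e_i,e_i')$ of weight less than $\theta$ with $\alpha(\omega(e_i,e_i'))\ne0$. Moreover, $\alpha(\omega(e_i,e_j'))=0$ for $i\ne j$. Renumber these $\rho+1$ pairs so that $w(e_1)\le\dots\le w(e_{\rho+1})$.

Expansion along $e_i$ gives
\[
P(Z,e_i,e_j')_S=\alpha(\omega(e_i,e_j'))+\Lambda_{ij},\qquad
\Lambda_{ij}=\sum_{v\in Z}\ \sum_{S'\subseteq S}\omega(e_i,v)_{S'}\,P(Z\setminus\{v\},e_j')_{S\setminus S'} .
\]
The matrix $\Lambda$ is a sum of at most $|Z|\cdot2^{|S|}\le\rho$ matrices of rank at most one. If the left-hand side vanished for all $i\le j$, then $\Lambda$ would be triangular with nonzero diagonal and would have rank $\rho+1$. So $P(Z,e_i,e_j')_S\ne0$ for some $i\le j$. For these indices,
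\[
w(e_i)+w(e_j')\le w(e_j)+w(e_j')<\theta .
\]
By multilinearity there are distinct $u,v\in L\setminus Y$ with $w(u)+w(v)<\theta$ and $\Pf(U\cup\{u,v\})_S\ne0$. Adding back the fixed edges shows that $Y'=Y\cup\{u,v\}$ has the required properties.
\end{proof}

\paragraph*{Sorting the Nodes into Levels.}
Put $\Sigma=2q+8\kappa$ and $J=\lfloor\log_2\Sigma\rfloor$. We construct subspaces $\FF^L=W_{-1}\supseteq W_0\supseteq\dots\supseteq W_J$. Each $y\in L$ receives a level $\lev(y)$ and a vector $f_y$ with top $y$ and coordinate $1$ at $y$. For $j=0,\dots,J$ do the following.
\begin{enumerate}
\item Restrict $W_{j-1}$ to the vectors $\xi$ with $\omega_{2^j}(\xi,f_y)=0$ for all nodes $y$ of level less than $j$.
\item Thin this subspace in degree $2^j$, and call the result $W_j$.
\item Give level $j$ to each $y\in\tp(W_{j-1})\setminus\tp(W_j)$, and choose $f_y\in W_{j-1}$.
\end{enumerate}
The remaining nodes form $\tp(W_J)$. They receive level $J+1$ and vectors $f_y\in W_J$.

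Let $c_j$ be the number of nodes of level at most $j$, which is the codimension of $W_j$. With $b=2^j$, inequality~\eqref{eq:loss} gives $c_j\le c_{j-1}(1+m^b)+m^{7b}$. As $c_{-1}=0$, induction yields
\begin{equation}\label{eq:levels}
c_j\le 2m^{4b}\cdot m^b+m^{7b}\le m^{8\cdot2^j}\qquad(0\le j\le J).
\end{equation}

\begin{lemma}\label{lem:budget}
The optimal set $Y^*$ satisfies $\sum_{y\in Y^*}2^{\lev(y)}\le\Sigma$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the matrix with entries $\omega(f_u,f_v)$ for $u,v\in Y^*$. Expand $P((f_y)_{y\in Y^*})_K$ by multilinearity. Apart from $P(Y^*)_K$, every term has a repeated node or belongs to a lighter set of size $q$. These terms vanish, so $(\pi\pf\Omega)_K=P(Y^*)_K\ne0$.

We write $\Omega=\Omega^{\mathrm{lo}}+\Omega^{\mathrm{hi}}$. For distinct $u,v$ with $\lev(u)\le\lev(v)=j$, put
\[
\Omega^{\mathrm{lo}}_{uv}=\Omega^{\mathrm{lo}}_{vu}=
\begin{cases}\omega_{2^{j-2}}(f_u,f_v)&\text{if }j\ge2,\\ 0&\text{if }j\le1.\end{cases}
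\]
If $\lev(u)\le j-2$, this entry is zero by step~1 in the construction of $W_{j-1}$. So whenever it is nonzero, both $f_u$ and $f_v$ lie in $W_{j-2}$, and Lemma~\ref{lem:extend} applies to each of its nonzero coefficients.

In characteristic two we have $\Omega^{\mathrm{hi}}=\Omega+\Omega^{\mathrm{lo}}$, and therefore
\begin{equation}\label{eq:split}
\pi\pf\Omega^{\mathrm{hi}}=\sum_{\cN}\ \prod_{uv\in\cN}\Omega^{\mathrm{lo}}_{uv}\cdot P\bigl((f_y)_{y\in Y^*\setminus V(\cN)}\bigr),
\end{equation}
where $\cN$ ranges over all collections of disjoint pairs in $Y^*$.

Suppose that the summand of some $\cN\ne\emptyset$ has a nonzero coefficient of $t^K$. Then $K$ is partitioned into a set $D$ and sets $S_{uv}$ for $uv\in\cN$, such that each $(\Omega^{\mathrm{lo}}_{uv})_{S_{uv}}$ is nonzero and the last factor has a nonzero coefficient of $t^D$. By~\eqref{eq:round}, there is a feasible pair $(Y,D)$ with $|Y|=q-2|\cN|$ and $w(Y)\le w(Y^*\setminus V(\cN))$. Apply Lemma~\ref{lem:extend} once for each pair in $\cN$. The result is a feasible pair $(Y',K)$ with $|Y'|=q$ and $w(Y')<w(Y^*)$, a contradiction.

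Hence only $\cN=\emptyset$ contributes to the coefficient of $t^K$ in~\eqref{eq:split}, and $(\pi\pf\Omega^{\mathrm{hi}})_K\ne0$. So $Y^*$ can be partitioned into pairs $uv$ with pairwise disjoint color sets $S_{uv}$ such that $(\Omega^{\mathrm{hi}}_{uv})_{S_{uv}}\ne0$. If the larger level in a pair is $j\ge2$, then $|S_{uv}|>2^{j-2}$, so $2^{\lev(u)}+2^{\lev(v)}\le8|S_{uv}|$. Otherwise $2^{\lev(u)}+2^{\lev(v)}\le4$. Summing over the $q/2$ pairs gives the bound $8\kappa+2q$.
\end{proof}

The algorithm computes the levels and enumerates all sets $Y$ of size $q$ with $\sum_{y\in Y}2^{\lev(y)}\le\Sigma$. Among those with $\Pf(H\cup Y)_K\ne0$, it returns the lightest. By Lemma~\ref{lem:budget}, this set is $Y^*$.

The levels are computed by linear algebra in time $2^{O(\kappa+q)}\cdot|I|^{O(1)}$. There are at most $2^\Sigma$ sequences of $q$ levels that obey the bound, and none contains level $J+1$. By~\eqref{eq:levels}, each sequence gives at most $m^{8\Sigma}$ sets. The total run time is $m^{O(m)}\cdot|I|^{O(1)}$, which proves the first part of Theorem~\ref{thm:matching}.

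\section{A Single-Exponential Algorithm for One-Sided Instances}\label{sec:onesided}

We now consider a one-sided instance of \textsc{Labeled Completion} with sides $V_1$ and $V_2$. We may assume that $q=2r$ is positive and even. Call the edges inside $V_1$ \emph{inner}. They are not plain, so they do not meet $L$. Deleting them leaves a bipartite graph $G^\circ$ in which $H$ still has a plain perfect matching. In this section $\Pf$, $\pi$ and $B$ refer to $G^\circ$, and we assume~\eqref{eq:good} for both $G$ and $G^\circ$.

\paragraph*{Arranging the Solutions in an Array.}
Put $L_i=L\cap V_i$, and guess the number $j$ of inner edges in an optimal solution. Counting the nodes on both sides shows that $Y_1=Y\cap L_1$ has size $q_1=r+j$ and that $Y\cap L_2$ has size $r-j$.

Call the nodes of $(H\cap V_1)\cup L_2$ \emph{terminals}. If $v$ and $v'$ are both terminals, or both lie in $L_1$, then $H\sd\{v,v'\}$ has sides of different sizes. In these cases $B_{vv'}=0$. By Lemma~\ref{lem:pivot}, for every set $Z$ of $q_1$ terminals,
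\begin{equation}\label{eq:det}
\Pf\bigl(H\sd(Z\cup Y_1)\bigr)=\pi\det B[Z,Y_1].
\end{equation}

Let $\cB=\cA[\zeta_1,\dots,\zeta_{q_1}]/(\zeta_1^2,\dots,\zeta_{q_1}^2)$, an algebra of dimension $R=2^{\kappa+q_1}$ over $\FF$. Fix distinct values $\gamma_y\in\FF$ for $y\in L_1$, and put $\hat\zeta_y=\sum_i\gamma_y^{i-1}\zeta_i$. Then $\hat\zeta_y^2=0$. For $|Y_1|=q_1$ we have $\prod_{y\in Y_1}\hat\zeta_y=\delta(Y_1)\,\zeta_1\cdots\zeta_{q_1}$, where $\delta(Y_1)\ne0$ is a Vandermonde determinant.

Introduce a variable $u_y$ for each $y\in L$, and write $u^Y=\prod_{y\in Y}u_y$. For a terminal $v$ put
\[
\ell_v=\sum_{y\in L_1}B_{vy}\,u_y\,\hat\zeta_y .
\]
A \emph{choice} is a tuple $a=(a_1,\dots,a_r)$. Its first $j$ entries are inner edges with labels, written $(vv',S)$ with $S\in\cF_{vv'}$. Its other entries are nodes of $L_2$. Define
\[
g_{(vv',S)}=t^S\ell_v\ell_{v'},\qquad g_y=u_y\ell_y,\qquad F(a)=\lambda(g_{a_1}\cdots g_{a_r})\in\FF[u],
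\]
where $\lambda(g)$ is the coefficient of $t^K\zeta_1\cdots\zeta_{q_1}$ in $\pi g$.

Let $v_1,\dots,v_{q_1}$ be the terminals listed in $a$. Let $t^a$ be the product of its factors $t^S$, and let $u^a$ be the product of its factors $u_y$ with $y\in L_2$. Multiplying out gives
\begin{equation}\label{eq:entry}
F(a)=u^a\sum_{Y_1\subseteq L_1,\ |Y_1|=q_1}\Bigl(\pi\,t^a\det(B_{v_iy})_{i\le q_1,\,y\in Y_1}\Bigr)_K\ \delta(Y_1)\,u^{Y_1}.
\end{equation}
This is zero if a terminal repeats or two labels overlap. Otherwise, \eqref{eq:det} and~\eqref{eq:good} show that a term is nonzero exactly when the chosen inner edges and nodes extend to a solution with no further inner edge. Hence the monomials occurring in the polynomials $F(a)$ are precisely the $u^Y$ for solutions $Y$ with $j$ inner edges. We seek the lightest of them.

For $0\le i\le r$, arrange the polynomials $F(a)$ in a matrix $M_i$. Its rows are indexed by the prefixes $(a_1,\dots,a_i)$ and its columns by the suffixes $(a_{i+1},\dots,a_r)$. The entries depend linearly on $g_{a_1}\cdots g_{a_i}\in\cB[u]$. Therefore $M_i$ has rank at most $R$ over $\FF(u)$.

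\paragraph*{Evaluating a Single Entry.}
Let $\cO=\FF[[\eps]]$. The \emph{order} of a nonzero Laurent series in $\eps$ is its least exponent. For weights $w'\colon L\to\mathbb{N}$ and $z\in\FF^L$, write $f(z\eps^{w'})$ for the result of substituting $u_y=z_y\eps^{w'(y)}$ in a polynomial $f$.

\begin{lemma}\label{lem:entry}
Given $a$, $w'$, $z$ and a precision $N$, we can decide whether $F(a)=0$. If it is nonzero, we can compute a monomial of $F(a)$ of minimum $w'$-weight $\nu$, and the series $\eps^{-\nu}F(a)(z\eps^{w'})$ modulo $\eps^N$. The run time is polynomial in $R$, $N$, $|I|$ and the binary length of $w'$.
\end{lemma}
\begin{proof}
Adjoin new variables $\chi_1,\dots,\chi_{q_1}$ with $\chi_i^2=0$ to $\cB$. The resulting algebra has dimension at most $R^2$. Put $h_y=\hat\zeta_y\sum_iB_{v_iy}\chi_i$ and $h^Y=\prod_{y\in Y}h_y$. By~\eqref{eq:entry},
\[
F(a)=u^a\cdot\lambda'\Bigl(\prod_{y\in L_1}(1+u_yh_y)\Bigr),
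\]
where $\lambda'(g)$ is the coefficient of $t^K\prod_i\zeta_i\chi_i$ in $\pi t^ag$. The factor $u^a$ is known, so we ignore it.

We multiply the factors one at a time. After the substitution, we keep the partial product in the form
\[
\sum_{Y\in\cY}c_Y\,\eps^{w'(Y)}h^Y ,
\]
where the $h^Y$ with $Y\in\cY$ are linearly independent over $\FF$. The coefficients $c_Y\in\cO$ are stored modulo $\eps^N$.

A new factor at most doubles $\cY$. Sort the enlarged family by weight and select a basis greedily. A discarded set $Y$ has $h^Y=\sum_{Y'}\alpha_{Y'}h^{Y'}$, where the sets $Y'$ are retained and no heavier than $Y$. Add $\alpha_{Y'}\eps^{w'(Y)-w'(Y')}c_Y$ to each $c_{Y'}$. No negative power of $\eps$ occurs, so no precision is lost.

By induction, for every subset $Y$ of the processed nodes, $h^Y$ is a combination of elements $h^{Y'}$ with $Y'\in\cY$ and $w'(Y')\le w'(Y)$. At the end, the lightest $Y\in\cY$ with $\lambda'(h^Y)\ne0$ therefore gives a minimum-weight monomial. If there is none, then $F(a)=0$. Every term that survives $\lambda'$ has weight at least the minimum, so applying $\lambda'$ gives the series to the required precision.
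\end{proof}

\paragraph*{Scaling the Weights.}
Suppose that the weights have $s^*\ge1$ bits. For $0\le s\le s^*$ put $w_s=\lfloor w/2^{s^*-s}\rfloor$. Thus $w_0=0$, $w_{s^*}=w$, and $w_{s+1}-2w_s$ takes values in $\{0,1\}$. For a nonzero polynomial $f$, let $\nu_s(f)$ be the minimum $w_s$-weight of its monomials. Then
\begin{equation}\label{eq:scale}
0\le\nu_{s+1}(f)-2\nu_s(f)\le\deg f .
\end{equation}
Assume that some $F(a)$ is nonzero, and put $\mu_s=\min_a\nu_s(F(a))$, taken over the nonzero entries. These have degree $q$, so $0\le\mu_{s+1}-2\mu_s\le q$.

Choose $z\in\FF^L$ uniformly at random. We require that $f(z\eps^{w_s})$ has order exactly $\nu_s(f)$ for every $s$ and every nonzero minor $f$ of every $M_i$. Such a minor has at most $R$ rows and degree at most $qR$. The number of these minors is $|I|^{O(rR)}$. Apply Fact~\ref{fact:sz} to the minimum-weight part of each of them at each scale. By the choice of $\FF$, the requirement holds with probability at least $9/10$, and we assume it from now on.

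Let $M_i^s=\eps^{-\mu_s}M_i(z\eps^{w_s})$, a matrix over $\cO$. Put $\tau=2qR$. A set of columns \emph{spans} $M_i^s$ if every column is congruent modulo $\eps^\tau$ to an $\cO$-linear combination of columns in the set. Spanning sets of rows are defined in the same way. The next claim says that a spanning set at one scale is a reliable test set at the next.

\begin{claim}\label{clm:stable}
Let $\cJ$ be a set of columns that spans $M_i^s$, and let $c$ be a row vector over $\cO$. If $cM_i^{s+1}$ vanishes modulo $\eps^{2\tau}$ on $\cJ$, then it vanishes modulo $\eps^\tau$ on all columns.
\end{claim}
\begin{proof}
Let $E$ be the identity matrix, and consider the block matrices
\[
A=\bigl(M_i^s\mid\eps^\tau E\bigr),\qquad A'=\bigl(M_i^{s+1}\mid\eps^{2\tau}E\bigr).
\]
Both have full row rank. A nonzero maximal minor of either one is a power of $\eps$ times the specialization of a minor $f$ of $M_i$. Say that $f$ has $h$ rows, so $0\le h\le R$. Up to an additive constant for each matrix, the orders of the corresponding minors of $A$ and $A'$ are
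\[
\Phi=\nu_s(f)-h(\mu_s+\tau),\qquad \Phi'=\nu_{s+1}(f)-h(\mu_{s+1}+2\tau).
\]
By~\eqref{eq:scale} and the bounds on $\mu_{s+1}$, we have $|\Phi'-2\Phi|\le qh\le qR$.

Every column of $A$ is an $\cO$-linear combination of the columns in $\cJ$ and those of $\eps^\tau E$. By multilinearity, $\Phi$ attains its minimum on a basis chosen from these columns. For the same basis, $\Phi'$ exceeds its minimum by at most $2qR=\tau$. By Cramer's rule, every column of $A'$ is a combination of this basis with coefficients in $\eps^{-\tau}\cO$. The product of $c$ with each column of this basis of $A'$ lies in $\eps^{2\tau}\cO$. The claim follows.
\end{proof}

\paragraph*{The Complete Algorithm.}
At each scale $s$ we keep $\mu_s$ and, for every $i$, a spanning set of $M_i^s$ of size at most $R$. These are sets of columns for even $s$ and sets of rows for odd $s$.

At scale $0$, substitute $u=z$. Let $\cJ_r$ consist of the empty suffix. For $i=r-1,\dots,0$, extend the suffixes in $\cJ_{i+1}$ by one entry in all ways. Let $\cJ_i$ be a subset of the extensions whose products in $\cB$ form a basis of their span. By induction, these products span the products of all suffixes of that length, so $\cJ_i$ spans $M_i^0$. If $\lambda$ vanishes on the products from $\cJ_0$, then all $F(a)$ are zero and we discard the guess of $j$. Otherwise $\mu_0=0$.

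Suppose that we have spanning sets $\cJ_i$ of columns at scale $s$. We compute spanning sets $\cI_i$ of rows at scale $s+1$. Let $\cI_0$ consist of the empty prefix. For $i=1,\dots,r$ do the following.
\begin{enumerate}
\item Extend the prefixes in $\cI_{i-1}$ by one entry in all ways. Call the results \emph{candidates}.
\item For each choice $a$ formed by a candidate and a suffix in $\cJ_i$, use Lemma~\ref{lem:entry} to compute $\eps^{-2\mu_s}F(a)(z\eps^{w_{s+1}})$ modulo $\eps^{q+2\tau}$.
\item In the resulting matrix, take a nonzero entry of minimum order. Put its row into $\cI_i$, clear its column by subtracting multiples of this row from the other rows, and remove the row. Repeat until the remaining rows are zero.
\end{enumerate}
We select at most $|\cJ_i|\le R$ rows. The computed entries are those of $M_i^{s+1}$ multiplied by a common power of $\eps$ with exponent between $0$ and $q$. So, on the columns in $\cJ_i$, every candidate row of $M_i^{s+1}$ is congruent modulo $\eps^{2\tau}$ to an $\cO$-linear combination of the selected rows. By Claim~\ref{clm:stable}, this congruence holds modulo $\eps^\tau$ on all columns.

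Now take any row of $M_i^{s+1}$, with prefix $(a_1,\dots,a_i)$. It is the part of row $(a_1,\dots,a_{i-1})$ of $M_{i-1}^{s+1}$ on the columns that start with $a_i$. By induction on $i$, it is congruent modulo $\eps^\tau$ to an $\cO$-linear combination of candidate rows. Hence $\cI_i$ spans $M_i^{s+1}$.

The matrix $M_r^{s+1}$ has one column and contains an entry of order zero. Thus $\cI_r$ consists of one choice $a$ with $\nu_{s+1}(F(a))=\mu_{s+1}$, and Lemma~\ref{lem:entry} gives this value. For the next scale we exchange the roles of rows and columns and sweep in the opposite direction. Claim~\ref{clm:stable} holds for rows by transposition.

At scale $s^*$ we obtain a choice $a$ for which $F(a)$ contains a lightest monomial $u^Y$ of the whole array. Lemma~\ref{lem:entry} finds $Y$, and the procedure after~\eqref{eq:good}, applied in $G$, constructs the labeled matching. If any step fails because of the random choices, we return nothing. All assumptions on these choices hold together with probability at least $7/10$.

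There are at most $r+1$ guesses of $j$ and polynomially many scales. Each scale evaluates $R^2\cdot|I|^{O(1)}$ entries to precision $O(qR)$. Since $R\le2^{\kappa+q}$, the total run time is $2^{O(\kappa+q)}\cdot|I|^{O(1)}$. This completes the proof of Theorem~\ref{thm:matching}, and with it the proofs of Theorems~\ref{thm:vector} and~\ref{thm:single}.

\section{Conclusion and Further Work}

With $k$ small vectors and profits in binary, \textsc{Vector Multiple Knapsack} can be solved in time $2^{O(k\log k)}\cdot|I|^{O(1)}$. In one dimension, and for bipartite compatibility graphs, the time is $2^{O(k)}\cdot|I|^{O(1)}$.

The natural goal is a single-exponential bound for all instances, ideally with the base $2$ known for small profits. We have not proved this. In a general graph two terminals can be paired with each other. Equation~\eqref{eq:det} then fails, and we lose the rank bound on the array. It is also open whether our algorithms can be derandomized. Both choose the values $x_{e,S}$ at random, and the second also chooses $z$ at random. All other steps are deterministic.

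\begin{thebibliography}{99}
\small
\bibitem{AGKS} M.~Agrawal, R.~Gurjar, A.~Korwar, and N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{AH} T.~Ananyan and M.~Hochster. Ideals generated by quadratic polynomials. \emph{Math. Res. Lett.} 19, 2012.
\bibitem{Bannach} M.~Bannach, S.~Berndt, M.~Maack, M.~Mnich, A.~Lassota, M.~Rau, and M.~Skambath. Solving packing problems with few small items using rainbow matchings. In \emph{Proc. MFCS}, 2020. arXiv:2007.02660.
\bibitem{DW} A.~Dress and W.~Wenzel. A simple proof of an identity concerning Pfaffians of skew symmetric matrices. \emph{Adv. Math.} 112, 1995.
\bibitem{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.
\bibitem{EKW} E.~Eiben, T.~Koana, and M.~Wahlstr\"om. FPT algorithms over linear delta-matroids with applications. arXiv:2502.13654, 2025.
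\bibitem{FLPS} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM} 63, 2016.
\bibitem{GWY} G.~Gutin, M.~Wahlstr\"om, and A.~Yeo. Rural Postman parameterized by the number of components of required edges. \emph{J. Comput. Syst. Sci.} 83, 2017.
\bibitem{HI} H.~Hirai and M.~Ikeda. A cost-scaling algorithm for computing the degree of determinants. \emph{Comput. Complexity} 31, 2022.
\bibitem{LLP} A.~Lassota, A.~{\L}ukasiewicz, and A.~Polak. Tight vector bin packing with few small items via fast exact matching in multigraphs. In \emph{Proc. ICALP}, 2022. arXiv:2203.10077.
\bibitem{MSV} M.~Mahajan, P.~R. Subramanya, and V.~Vinay. The combinatorial approach yields an NC algorithm for computing Pfaffians. \emph{Discrete Appl. Math.} 143, 2004.
\bibitem{MP} D.~Marx and M.~Pilipczuk. Everything you always wanted to know about the parameterized complexity of Subgraph Isomorphism (but were afraid to ask). In \emph{Proc. STACS}, 2014. arXiv:1307.2187.
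\bibitem{OT} I.~Oseledets and E.~Tyrtyshnikov. TT-cross approximation for multidimensional arrays. \emph{Linear Algebra Appl.} 432, 2010.
\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27, 1980.
\end{thebibliography}

\end{document}
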